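\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\Dif}{\operatorname{Dif}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rd}{R_{\mathrm{dif}}}

\begin{document}

\title[Exact thresholds for generic rough shear flows]{Exact mixing and dissipation thresholds\\ for generic rough shear flows}
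\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which rates of mixing and of enhanced dissipation are attained by almost every shear flow in $B^\alpha_{1,\infty}$, $\alpha\in(0,1)$, in the sense of prevalence. A mixing rate on $H^s$ is generic if and only if it is $o(t^{s/\alpha})$ for $s<1/2$, and $o(t^{1/(2\alpha)}/\sqrt{\log t})$ for $s\ge1/2$. A dissipation rate is generic if and only if it is $o(\nu^{\alpha/(\alpha+2)}|\log\nu|^{-2(\alpha+1)/(\alpha+2)})$. This removes the polynomial losses from a theorem of Galeati and Gubinelli, shows that both of its endpoints fail for almost every flow, and answers in the negative their question on generic mixing in $H^1$. We also show that, up to a logarithmic factor, generic mixing is uniform in the diffusivity.

\medskip\noindent\textbf{MSC(2020):} 35Q35, 37C20, 76F25, 76R50.
\end{abstract}

\maketitle
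\tableofcontents

\section{Introduction}

This paper concerns the decay of a passive scalar $f$ solving
\begin{equation}\label{eq:pde}
\partial_tf+u(y)\,\partial_xf=\nu\Delta f,\qquad f|_{t=0}=f_0,\qquad \int f_0(x,y)\dd x=0,
\end{equation}
on the two-dimensional torus, with diffusivity $\nu\in[0,1/2]$. We take $x\in\R/2\pi\Z$ and $y\in\T=\R/\Z$; the choice of periods only affects constants. The real profile $u$ is rough: it lies in the Besov--Nikolskii space $B^\alpha_{1,\infty}(\T)$ with $\alpha\in(0,1)$. The words ``generic'' and ``almost every'' refer to prevalence \cite{HSY}, which is recalled in Section~\ref{sec:prev}.

Galeati and Gubinelli \cite{GG} proved that, for every $\tilde\alpha>\alpha$, almost every such $u$ mixes on $H^{1/2}$ with rate $t^{1/(2\tilde\alpha)}$ and enhances dissipation with rate $\nu^{\tilde\alpha/(\tilde\alpha+2)}$. They also proved that no flow in this space does better than $\tilde\alpha=\alpha$. Their results leave the endpoint undecided, and they ask whether generic flows mix on $H^1$ with the much faster rate $t^{1/\alpha}$.

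We characterize all generic rates. By a \emph{rate} we mean a positive nondecreasing function, of $t\in[3,\infty)$ or of $\nu\in(0,1/2]$. The thresholds are
\begin{equation}\label{eq:thresholds}
R_s(t)=\begin{cases}t^{s/\alpha},&0<s<1/2,\\[1mm] t^{1/(2\alpha)}(\log t)^{-1/2},&s\ge1/2,\end{cases}
\qquad
\Rd(\nu)=\nu^{\frac\alpha{\alpha+2}}\,|\log\nu|^{-\frac{2(\alpha+1)}{\alpha+2}}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, $s>0$, and let $r$ be a rate. In the following estimates for solutions of \eqref{eq:pde}, the constants $C,c>0$ may depend on $u$, but not on $f_0$, $t$ or $\nu$.
\begin{enumerate}[i.]
\item For $\nu=0$, the estimate
\[ \|f_t\|_{H^{-s}}\le C\,r(t)^{-1}\|f_0\|_{H^s}\qquad\forall\,t\ge3 \]
holds for almost every $u\in B^\alpha_{1,\infty}$ if and only if $r=o(R_s)$ as $t\to\infty$. If $r/R_s$ is unbounded, it fails for almost every $u$.
\item The estimate
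\[ \|f_t\|_{L^2}\le Ce^{-c\,r(\nu)t}\|f_0\|_{L^2}\qquad\forall\,t\ge0,\ \nu\in(0,1/2] \]
holds for almost every $u\in B^\alpha_{1,\infty}$ if and only if $r=o(\Rd)$ as $\nu\to0$. If $r/\Rd$ is unbounded, it fails for almost every $u$.
\item For almost every $u\in B^\alpha_{1,\infty}$,
\[ \|f_t\|_{H^{-s}}\le C\,t^{-\min(s,1/2)/\alpha}(\log t)^{2+2/\alpha}\|f_0\|_{H^s}\qquad\forall\,t\ge3,\ \nu\in[0,1/2]. \]
\end{enumerate}
\end{theorem}

In particular, the endpoint rates $t^{1/(2\alpha)}$ and $\nu^{\alpha/(\alpha+2)}$ fail for almost every flow. The generic mixing exponent stops growing at $s=1/2$, so on $H^1$ it equals $1/(2\alpha)$ and not $1/\alpha$.

Here is a heuristic explanation of \eqref{eq:thresholds}, which is not used in the proofs. At time $t$, the function $e^{-itu}$ resembles a family of independent phases on cells of length $h=t^{-1/\alpha}$. For $s<1/2$ its $H^{-s}$ norm is about $h^s$. Its mean, however, is already of size $h^{1/2}$, and of size $(h\log t)^{1/2}$ at the worst time in $[t,2t]$. Smoothness of the data cannot remove this contribution.

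Dissipation is governed by the interval on which $u$ is flattest. For a random profile, flatness of an interval of length $\delta$ down to the scale $\delta/N$ has probability about $e^{-cN}$. There are $1/\delta$ such intervals, so $N\sim|\log\delta|$ occurs somewhere. There the primitive of $u$ is within $(\delta/N)^{1+\alpha}$ of an affine function. If this is less than $\nu/\delta$, the scalar survives for the diffusive time $\delta^2/\nu$. The largest such $\delta$ gives the time $1/\Rd(\nu)$.

\medskip\noindent\textbf{Relation with existing literature.}
Wei \cite{Wei} found a resolvent criterion for enhanced dissipation and applied it to Weierstrass functions. Coti Zelati and Drivas \cite{CD} showed that $\nu^{\alpha/(\alpha+2)}$ is the best possible rate in $C^\alpha$. Colombo, Coti Zelati and Widmayer \cite{CCW} constructed $C^\alpha$ flows which attain it, and whose $H^1$ mixing rate is $t^{1/\alpha}$ along some sequences of times but only $t$ along others. Their question about generic flows led to \cite{GG}, which is the closest earlier work and, to our knowledge, contains the best previous generic rates for $\alpha\in(0,1)$. There are three related lines of research.
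\begin{itemize}
\item Romito and Roveri \cite{RR} extended generic enhanced dissipation to $\alpha\in(-1/2,0)$, with upper and lower bounds that do not match.
\item Leclerc, Sabri and Sahlsten \cite{LSS} proved decay of order $t^{-c/\alpha}$ for the Fourier coefficients of $e^{itu}$ when $u$ is a sufficiently lacunary Weierstrass function.
\item Mixing uniformly in $\nu$ is known for smooth shears which are monotone \cite{CZ} or have finitely many critical points \cite{AB,LL}. We know of no earlier such result for generic rough shears. In Point~iii.\ we follow Liss and Luan \cite{LL} in using the stochastic representation for short times and enhanced dissipation for long times.
\end{itemize}

Several of our tools have a history. Martingale bounds for oscillatory integrals along random paths come from \cite{CG}, see also \cite{GG2}, and upper bounds with a factor $\sqrt{\log t}$ for Gaussian paths go back to Kahane \cite{Kah}. Our matching lower bound is of Salem--Zygmund type \cite{SZ} and uses the classical Riesz products. The logarithm in $\Rd$ is a relative of the Cs\"org\H o--R\'ev\'esz modulus of non-differentiability \cite{CR}. We obtain it from metric entropy, in the spirit of \cite{KL}.

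\medskip\noindent\textbf{Structure of the proof.}
For $u\in L^1(\T)$, let $S^u_\nu(t)=e^{t(\nu\partial_y^2-iu)}$ be the contraction semigroup on $L^2(\T;\mathbb C)$ described in Appendix~\ref{app:wei}. The $k$-th Fourier mode in $x$ of a solution evolves by
\begin{equation}\label{eq:modes}
e^{-\nu k^2t}\,S^u_{\nu/k}(kt),\qquad k\ge1,
\end{equation}
and negative modes are obtained by conjugation. So it is enough to study $S^u_\nu$. We write $\|F\|_{M_s}$ for the norm of multiplication by $F$ from $H^s(\T)$ to $H^{-s}(\T)$.

\begin{definition}
The set $\Mix_s(r)$ consists of those $u\in L^1(\T)$ for which
$\sup_{t\ge3}r(t)\|e^{itu}\|_{M_s}<\infty$.
The set $\Dif(r)$ consists of those $u\in L^1(\T)$ for which there are $C,c>0$ with
$\|S^u_\nu(t)\|_{L^2\to L^2}\le Ce^{-c\,r(\nu)t}$ for all $t\ge0$ and $\nu\in(0,1/2]$.
\end{definition}

We work in all the spaces $E_p=B^\alpha_{p,\infty}(\T;\R)$, $p\in[1,\infty]$, which include $E_\infty=C^\alpha$.

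\begin{theorem}[Inviscid case]\label{thm:mix}
Let $\alpha\in(0,1)$, $p\in[1,\infty]$, $s>0$, and let $r$ be a rate. Set $L=\limsup_{t\to\infty}r(t)/R_s(t)$.
\begin{enumerate}[a)]
\item If $L=0$, then $\Mix_s(r)$ is prevalent in $E_p$.
\item If $L>0$, then $\Mix_s(r)$ is not prevalent in $E_p$.
\item If $L=\infty$, then $\Mix_s(r)$ is shy in $E_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dissipative case]\label{thm:dif}
Let $\alpha\in(0,1)$, $p\in[1,\infty]$, and let $r$ be a rate. Set $L=\limsup_{\nu\to0}r(\nu)/\Rd(\nu)$.
\begin{enumerate}[a)]
\item If $L=0$, then $\Dif(r)$ is prevalent in $E_p$.
\item If $L>0$, then $\Dif(r)$ is not prevalent in $E_p$.
\item Let $p<\infty$. For almost every $u\in E_p$ there is $c>0$ such that $\|S^u_\nu(t)\|_{L^2\to L^2}\ge1/2$ for all small $\nu$ and all $t\le c/\Rd(\nu)$. In particular, $\Dif(r)$ is shy if $L=\infty$.
\end{enumerate}
\end{theorem}

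The proofs rest on three random perturbations of an arbitrary profile.
\begin{enumerate}[1.]
\item A series $W$ of hat functions, barely smoother than $C^\alpha$, gives the upper bounds on solutions. It plays the role that fractional Brownian motion has in \cite{GG}.
\item A Lipschitz function with about $\log T$ plateaus aligns, at some time in $[T,2T]$, the fluctuations created by $W$. This gives the inviscid lower bound.
\item A third perturbation guesses the local shape of the profile at many places. An entropy bound shows that some guess is right, and this creates a flat interval.
\end{enumerate}

\begin{remark}
The restriction $p<\infty$ in Theorem~\ref{thm:dif}\,c) cannot be dropped. In the notation of Section~\ref{sec:dif}, the flows of \cite{CCW} satisfy $\inf_n2^{(2+\alpha)n}\Omega_n(u)>0$, which implies the rate $\nu^{\alpha/(\alpha+2)}$. This condition is open in $C^\alpha$, because $\Omega_I(v)\le|I|^{2+\alpha}\|v\|_{C^\alpha}$, and a nonempty open set is not shy.
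\end{remark}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} collects criteria for prevalence and introduces $W$. Sections~\ref{sec:mix} and~\ref{sec:dif} prove Theorems~\ref{thm:mix} and~\ref{thm:dif}. Each treats lower bounds, then upper bounds, then the prevalence statements. Theorem~\ref{thm:main} is proved at the end of Section~\ref{sec:dif}, and Section~\ref{sec:further} lists open points. Appendix~\ref{app:tools} states the standard results we use, and Appendix~\ref{app:wei} proves a two-sided form of Wei's criterion.

\medskip\noindent\textbf{Notations and conventions.}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\alpha,s,p$ and on the rate under discussion; other dependencies are shown by subscripts. We write $\|\cdot\|_p$ for the $L^p$ norm and
\[ \omega_p(u,h)=\sup_{|z|\le h}\|u(\cdot+z)-u\|_p,\qquad \|u\|_{E_p}=\|u\|_p+\sup_{h>0}h^{-\alpha}\omega_p(u,h). \]
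Thus $\omega_1\le\omega_p$ and $E_\infty\subset E_p\subset E_1$. The Littlewood--Paley blocks are $\Delta_j$. The family of dyadic intervals of length $2^{-n}$ in $[0,1]$ is $\D_n$. If $I$ has left endpoint $y_I$, then $u_I(z)=u(y_I+|I|z)$ for $z\in[0,1]$. For a random variable $Z$ we put $\|Z\|_{\psi_2}=\inf\{\sigma>0:\E e^{|Z|^2/\sigma^2}\le2\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Prevalence}\label{sec:prev}

A Borel subset $A$ of a Banach space $E$ is \emph{prevalent} if some compactly supported probability measure $\mu$ satisfies $\mu(A+v)=1$ for all $v\in E$. Supersets of such sets are also called prevalent, and complements of prevalent sets are \emph{shy}. Countable intersections of prevalent sets are prevalent \cite{HSY}. The sets $\Mix_s(r)$ and $\Dif(r)$ are Borel, see Appendix~\ref{app:wei}.

We call \emph{probe} a random element of $E$ with values in a compact set.

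\begin{lemma}\label{lem:criteria}
Let $A\subset E$ be Borel.
\begin{enumerate}[a)]
\item If a probe $\Phi$ satisfies $\PP(\varphi+\Phi\in A)=1$ for all $\varphi\in E$, then $A$ is prevalent.
\item If for every compact $K\subset E$ there is a probe $\Phi$ with $\PP(w+\Phi\in A)=0$ for all $w\in K$, then $A$ is not prevalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is the definition. In b), suppose that $\mu$ witnesses the prevalence of $A$, and let $K$ be its support. By Fubini's theorem, $(\mu\otimes\PP)(w+\Phi\in A)$ would equal both $1$ and $0$.
\end{proof}

To apply b), we use one translation which makes every element of $K$ small on long ranges of scales.

\begin{lemma}\label{lem:flat}
Let $K\subset E_p$ be compact and let $\mathcal N\subset\mathbb N$ be infinite. There are $\varphi_0\in E_p$, integers $n_m\in\mathcal N$ with $n_{m+1}\ge20n_m$, and numbers $\eta_m\to0$ with $\eta_m\ge1/n_m$, such that each $w\in K$ satisfies, for infinitely many $m$,
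\begin{equation}\label{eq:flat}
\omega_p(w+\varphi_0,h)\le\eta_mh^\alpha\qquad\forall\,h\in[2^{-2n_m},2^{-n_m/2}].
\end{equation}
\end{lemma}

\begin{proof}
Choose any $n_m\in\mathcal N$ with $n_1\ge8$ and $n_{m+1}\ge20n_m$. List finite $1/l$-nets of $K$ for $l=1,2,\dots$, one after the other. Let $w_m\in K$ be the $m$-th entry of the list and $l(m)$ the index of its net. Set
\[ \varphi_0=-\sum_m\ \sum_{n_m/4\le j\le4n_m}\Delta_jw_m. \]
The ranges of $j$ are disjoint and $K$ is bounded, so $\varphi_0\in E_p$.

Given $w\in K$, there are infinitely many $m$ with $\|w-w_m\|_{E_p}\le1/l(m)$. Moreover $\Delta_j(w+\varphi_0)=\Delta_j(w-w_m)$ for $n_m/4+1\le j\le4n_m-1$. For these $m$, \eqref{eq:LP} gives
\[ \omega_p(w+\varphi_0,h)\lesssim_Kh^\alpha/l(m)+h\,2^{(1-\alpha)n_m/4}+2^{-4\alpha n_m}. \]
In the stated range of $h$ the last two terms are $O(h^\alpha/n_m)$. Take $\eta_m=C_K(1/l(m)+1/n_m)$ with $C_K\ge1$ large.
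\end{proof}

\subsection{A class of transverse measures}

Call a sequence $(\eps_j)_{j\ge1}$ \emph{admissible} if $\eps_1=1$, $\eps_j$ is nonincreasing with limit $0$, and $j\eps_j$ is nondecreasing. Then $\eps_j\ge1/j$, and $\eps_j\sim\eps_{j'}$ whenever $j\sim j'$. Put $\eps(t)=\eps_{\lceil\log t\rceil}$.

A null sequence $b_l\in[0,1]$ with $b_1=1$ is dominated by the admissible sequence $\eps_j=\sup_lb_l\min(1,l/j)$. Hence $\eps_j$, or $\eps(t)$, can be made eventually larger than any prescribed quantity that tends to zero.

Let $\Lambda(z)=(1-|z|)_+$. For $j\ge3$ and $k\in\Z/2^j\Z$, let $\Lambda_{j,k}$ be the periodization of $\Lambda(2^jy-k)$, so that $\sum_k\Lambda_{j,k}=1$. Given an admissible sequence, define
\begin{equation}\label{eq:W}
W=\sum_{j\ge3}a_j\sum_kX_{j,k}\Lambda_{j,k},\qquad a_j=\eps_j2^{-\alpha j},
\end{equation}
where the $X_{j,k}$ are independent and uniform on $[-1,1]$.

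The $j$-th level has supremum at most $a_j$ and Lipschitz constant at most $2^{j+1}a_j$. So the sum over $j\ge J$ has $C^\alpha$ norm $O(\eps_J)$. It follows that $W$ is a continuous image of a compact product of intervals, and is a probe in every $E_p$. Using $\eps_j\le(1+n-j)\eps_n$ for $j\le n$, we also get, for all values of the coefficients in $[-1,1]$,
\begin{equation}\label{eq:Wmod}
\omega_\infty(W,2^{-n})\lesssim\sum_ja_j\min(1,2^{j-n})\lesssim a_n.
\end{equation}

The hats $\Lambda_{j,k}$ with $k$ odd are supported on the intervals $Q\in\D_{j-1}$, one on each. We denote them by $\Lambda_Q$ and their coefficients by $X_Q$.

For large $t$, let $n(t)$ be the largest $n$ with $ta_n\ge1$. Since $2^\alpha a_{j+1}\le a_j\le4a_{j+1}$,
\begin{equation}\label{eq:nt}
n(t)\sim\log t,\qquad 2^{-n(t)}\sim(t\,\eps(t))^{-1/\alpha}.
\end{equation}

The next lemma says that $e^{it(\varphi+W)}$ is no larger than a white noise of intensity $2^{-n(t)}$. The measure $\mu$ in it will be $\delta_0$, except in the proof of Proposition~\ref{prop:uniform}.

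\begin{lemma}\label{lem:subg}
Let $n\ge3$ and $ta_n\ge1$. Let $\varphi$ be real and measurable, and let $\mu$ be a probability measure on $[-2^{-n},2^{-n}]$. Then $F=e^{it(\varphi+W*\mu)}$ satisfies
\[ \Big\|\int_\T Fg\Big\|_{\psi_2}\lesssim2^{-n/2}\|g\|_2\qquad\forall\,g\in L^2. \]
\end{lemma}

\begin{proof}
Condition on the levels $j>n$. For $j\le n$, the functions $\chi_{j,k}=\Lambda_{j,k}*\mu$ form a partition of unity. Each vanishes outside an open arc $A_{j,k}$ of length $4\cdot2^{-j}$, and each point lies in at most four arcs of level $j$. So at each point one of the $\chi_{j,k}$ is at least $1/4$. Since $|\E e^{i\xi X_{j,k}}|\le\min(1,1/|\xi|)$, we obtain, for $2\le j\le n$ and all $y$,
\[ \Big|\E\exp\Big(it\sum_{j<l\le n}a_l\sum_kX_{l,k}\chi_{l,k}(y)\Big)\Big|\le\prod_{j<l\le n}\min\big(1,4\cdot2^{-\alpha(n-l)}\big)\lesssim2^{j-n}. \]
The case $j=2$ shows that $Z=\int Fg$ has $|\E Z|\lesssim2^{-n}\|g\|_2$.

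Reveal the variables one at a time, in order of increasing level, and consider the Doob martingale of $Z$. Revealing $X_{j,k}$ changes the conditional expectation of $F(y)$ only for $y\in A_{j,k}$. By the last display, the change is $O(2^{j-n})$. So the martingale increment is bounded by $d_{j,k}=C2^{j-n}\int_{A_{j,k}}|g|$, and
\[ \sum_{j\le n}\sum_kd_{j,k}^2\lesssim\sum_{j\le n}4^{j-n}2^{-j}\|g\|_2^2\lesssim2^{-n}\|g\|_2^2. \]
Apply the Azuma--Hoeffding inequality to the real and imaginary parts.
\end{proof}

\section{Inviscid mixing}\label{sec:mix}

In this section we prove Theorem~\ref{thm:mix}. Note that $\|F\|_{M_s}$ is nonincreasing in $s$, is invariant under conjugation of $F$, and satisfies
\begin{equation}\label{eq:trivial}
\Big|\int_\T F\Big|\le\|F\|_{H^{-s}}\le\|F\|_{M_s}\le\|F\|_\infty.
\end{equation}

\subsection{Lower bounds}

For $s<1/2$ we only need a one-scale form of the regularity obstruction of \cite{CCW} and \cite[Section~3.1]{GG}.

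\begin{lemma}\label{lem:det}
If $h\le1/2$ and $t\,\omega_1(u,h)\le1/8$, then $\|e^{itu}\|_{M_s}\gtrsim h^s$.
\end{lemma}

\begin{proof}
Let $F=e^{itu}$, and let $F_h$ be its convolution with a standard mollifier supported in $[-h,h]$. From $|e^{ia}-e^{ib}|^2\le2|a-b|$ we get $\|F-F_h\|_2\le1/2$. Hence
$1/2\le|\langle F,F_h\rangle|\le\|F\|_{H^{-s}}\|F_h\|_{H^s}\lesssim h^{-s}\|F\|_{H^{-s}}$.
\end{proof}

For $s\ge1/2$ we bound the mean of $e^{itu}$ from below. Given a large $T$, let $N$ be the power of two in $(\frac1{16}\log_2T,\frac18\log_2T]$, and split $\T$ into $N$ dyadic intervals $J$ of equal length. Let $\chi_J$ be the trapezoidal function supported on $J$ which equals $1$ on the concentric interval of length $(1-T^{-1/4})|J|$. Define
\[ V_T=T^{-1/2}\sum_J\Theta_J\chi_J, \]
where the $\Theta_J$ are uniform on $[-\pi,\pi]$, independent of each other and of $W$. Then
\begin{equation}\label{eq:Vlip}
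\|V_T\|_{W^{1,\infty}}\lesssim T^{-1/4}\log T.
\end{equation}

\begin{proposition}\label{prop:align}
There are $c_0,c_1>0$, depending only on $\alpha$, with the following property. Suppose that $\varphi\in L^1$, $T$ and $n$ satisfy
\begin{equation}\label{eq:hyp}
T\big(\omega_1(\varphi,2^{-n})+a_n\big)\le c_0,\qquad Ta_n\ge(\log T)^{-2}.
\end{equation}
Then
\[ \sup_{T\le t\le2T}\Big|\int_\T e^{it(\varphi+W+V_T)}\Big|\ge c_1\,Ta_n\sqrt{2^{-n}\log T} \]
with probability $1-o(1)$ as $T\to\infty$, uniformly in $\varphi$ and $n$.
\end{proposition}

\begin{proof}
Put $v=\varphi+W$ and $\sigma=Ta_n2^{-n/2}$. By \eqref{eq:hyp} and $1/n\le\eps_n\le1$, both $2^{-n}$ and $\sigma^2$ have the form $T^{-1/\alpha}(\log T)^{O(1)}$. Let $\mathcal L$ be the set of integers in $[T^{1/2},2T^{1/2})$. For $l\in\mathcal L$ put
\[ t_l=lT^{1/2},\qquad b_{J,l}=\int_Je^{it_lv},\qquad B_l=\sum_J|b_{J,l}|. \]

\emph{Step 1: the sides of the trapezoids are negligible.} We have
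\begin{equation}\label{eq:split}
\int_\T e^{it_l(v+V_T)}=\sum_Je^{il\Theta_J}b_{J,l}+\int_\T e^{it_lv}g_l,
\end{equation}
where $g_l$ depends only on the $\Theta_J$ and $\|g_l\|_2\le2T^{-1/8}$. Condition on the $\Theta_J$, apply Lemma~\ref{lem:subg} at level $n(T)$, and take a union bound over $l$. With probability $1-o(1)$, the last term of \eqref{eq:split} is bounded by $2^{-n(T)/2}T^{-1/8}\log T$ for all $l$. By \eqref{eq:nt}, this is $o(\sigma)$.

\emph{Step 2: with probability $1-o(1)$, at least half of the $l\in\mathcal L$ satisfy $B_l\gtrsim\sigma\sqrt N$.} Fix $l$ and write $t=t_l$ and $\beta=ta_n\le2c_0$. Condition on all coefficients of $W$ except the $X_Q$ with $Q\in\D_{n-1}$, so that $v=v_0+a_n\sum_QX_Q\Lambda_Q$ with $v_0$ fixed. By \eqref{eq:Wmod} and \eqref{eq:hyp}, the average over $Q$ of
\[ |Q|^{-2}\iint_{Q\times Q}t\,|v_0(y)-v_0(z)|\dd y\dd z \]
is at most $2t\,\omega_1(v_0,2^{1-n})\lesssim c_0$. Call $Q$ good if this quantity is at most $1/8$. For small $c_0$, at least three quarters of the $Q$ are good. So there are at least $N/2$ intervals $J$ in which at least half of the $Q$ are good. Call these $J$ good too.

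For good $Q$ there is a unimodular constant $\theta$ with $\int_Q|e^{itv_0}-\theta|\le|Q|/8$. If $c_0\le1/16$, the function $\zeta_Q(x)=\int_Qe^{itv_0+i\beta x\Lambda_Q}$ then satisfies
\[ \big|\zeta_Q'(x)-i\beta\theta|Q|/2\big|\le\beta|Q|(1/8+\beta)\le\beta|Q|/4,\qquad|x|\le1. \]
Hence $|\zeta_Q(x)-\zeta_Q(x')|\ge\beta|Q||x-x'|/4$, and $\Var\zeta_Q(X_Q)\gtrsim\beta^2|Q|^2$. For every $Q$, good or not, $|\zeta_Q(X_Q)-\E\zeta_Q(X_Q)|\le\beta|Q|$.

Now $b_{J,l}=\sum_{Q\subset J}\zeta_Q(X_Q)$ is a sum of $2^{n-1}/N$ independent terms. For good $J$ we obtain
\[ \Var b_{J,l}\sim\sigma^2/N,\qquad\E|b_{J,l}-\E b_{J,l}|^4\lesssim(\sigma^2/N)^2, \]
and therefore $\E|b_{J,l}|^4\lesssim(\E|b_{J,l}|^2)^2$. The Paley--Zygmund inequality gives $\PP(|b_{J,l}|\ge c\sigma/\sqrt N)\ge c$. These events are conditionally independent for different $J$. By Chebyshev's inequality, $B_l\ge c'\sigma\sqrt N$ with probability $1-O(1/N)$. Remove the conditioning and apply Markov's inequality to the number of $l$ for which this fails.

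\emph{Step 3: aligning the phases.} Condition on a value of $W$ as in Step~2, and let $\mathcal L'$ be the set of $l$ with $B_l\ge c'\sigma\sqrt N$. For $l\in\mathcal L'$ define $c_{J,l}=\cos(l\Theta_J+\arg b_{J,l})$ and
\[ Y_l=\Big(\sum_J\frac{|b_{J,l}|}{B_l}\,c_{J,l}-\frac14\Big)\prod_J(1+c_{J,l}). \]
Then $\E Y_l=1/4$ and $|Y_l|\le2^{N+1}$. As a function of $(\Theta_J)$, $Y_l$ is a trigonometric polynomial with frequencies in $l\cdot\{-2,\dots,2\}^N$. The ratio of two elements of $\mathcal L$ lies strictly between $1/2$ and $2$, so different $l$ have no nonzero frequency in common. The $Y_l$ are thus uncorrelated, and
\[ \PP\Big(\sum_{l\in\mathcal L'}Y_l\le0\Big)\lesssim\frac{4^N}{|\mathcal L'|}\lesssim T^{-1/4}. \]
Outside this event some $Y_l$ is positive. The product in its definition is nonnegative, so $\operatorname{Re}\sum_Je^{il\Theta_J}b_{J,l}>B_l/4\gtrsim\sigma\sqrt N$. Together with Step~1, this proves the claim.
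\end{proof}

\subsection{Upper bounds}

In this subsection $0<s\le1/2$ and $q=2/s$. Set $\ell_s(n)=1$ for $s<1/2$ and $\ell_{1/2}(n)=\sqrt n$.

Define $\tilde q$ by $1/\tilde q=1/2-1/q$, so that $H^s\subset L^{\tilde q}$ and the conjugate exponent of $q$ satisfies $1/q'=1/2+1/\tilde q$. With $\delta_zf=f(\cdot+z)-f$, H\"older's inequality gives
\[ \|fg\|_{q'}\le\|f\|_2\|g\|_{\tilde q},\qquad\|\delta_z(fg)\|_{q'}\le\|\delta_zf\|_2\|g\|_{\tilde q}+\|f\|_{\tilde q}\|\delta_zg\|_2. \]
So $\|fg\|_{B^s_{q',2}}\lesssim\|f\|_{H^s}\|g\|_{H^s}$. By duality, for real $v,\tilde v$,
\begin{equation}\label{eq:mult}
\|F\|_{M_s}\lesssim\|F\|_{B^{-s}_{q,2}},\qquad\|e^{iv}-e^{i\tilde v}\|_{M_s}\lesssim\|e^{iv}-e^{i\tilde v}\|_q\lesssim\|v-\tilde v\|_1^{s/2}.
\end{equation}

\begin{proposition}\label{prop:norm}
For every $A\ge1$ there is $C=C(\alpha,s,A)$ such that, in the setting of Lemma~\ref{lem:subg},
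\[ \PP\big(\|F\|_{M_s}>C2^{-ns}\ell_s(n)\big)\le4\cdot2^{-An}. \]
\end{proposition}

\begin{proof}
Let $\mathsf N(g)^2=\sum_{j\le n}2^{-2js}\|\Delta_jg\|_q^2$. Since $|F|=1$, \eqref{eq:mult} gives $\|F\|_{M_s}\lesssim\mathsf N(F)+2^{-ns}$.

The seminorm $\mathsf N$ depends only on frequencies of size $O(2^n)$. Let $\mathcal H$ be the corresponding space of real trigonometric polynomials with the $L^2$ norm, and let $G$ be a standard Gaussian vector in $\mathcal H$. Each $\Delta_jG(y)$ is a centred Gaussian of variance $O(2^j)$, so
\[ \E\,\mathsf N(G)\lesssim\Big(\sum_{j\le n}2^{j(1-2s)}\Big)^{1/2}\lesssim2^{n(1/2-s)}\ell_s(n). \]
By Bernstein's inequality, $\mathsf N(g)\le b\|g\|_2$ with $b\sim2^{n(1/2-3s/2)_+}$. Both for $s<1/2$ and for $s=1/2$ we have $b\sqrt n\lesssim2^{n(1/2-s)}\ell_s(n)$.

By Lemma~\ref{lem:subg}, Proposition~\ref{prop:tal} applies to the projections of $\operatorname{Re}F$ and $\operatorname{Im}F$ onto $\mathcal H$, with $\sigma\sim2^{-n/2}$. Take $\lambda=\sqrt{An}$.
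\end{proof}

\begin{corollary}\label{cor:upper}
For every $\varphi\in L^1$, almost surely $u=\varphi+W$ satisfies
\[ \|e^{itu}\|_{M_s}\lesssim_u\eps(t)^{-s/\alpha}R_s(t)^{-1}\qquad\forall\,t\ge3. \]
\end{corollary}

\begin{proof}
The set $\{t:n(t)=n\}$ is an interval of length $O(2^n)$, so it has a $4^{-n}$-net of $O(8^n)$ points. Apply Proposition~\ref{prop:norm} with $A=4$ and the Borel--Cantelli lemma. Almost surely, for all large $n$, we get $\|e^{itu}\|_{M_s}\lesssim2^{-ns}\ell_s(n)$ on the net. By \eqref{eq:mult}, moving $t$ by $4^{-n}$ changes the norm by $O_u(2^{-ns})$. For large $t$ the claim now follows from \eqref{eq:nt}, and for bounded $t$ from \eqref{eq:trivial}.
\end{proof}

\subsection{Prevalence statements and proof of Theorem~\ref{thm:mix}}

\begin{proof}[Proof of a)]
By monotonicity in $s$ we may assume $s\le1/2$. Choose an admissible sequence with $\eps(t)^{s/\alpha}\ge r(t)/R_s(t)$ for large $t$. Then apply Corollary~\ref{cor:upper} and Lemma~\ref{lem:criteria}\,a).
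\end{proof}

\begin{proof}[Proof of b)]
There is an unbounded set of times $T$ on which $r(T)\gtrsim R_s(T)$. Let $\mathcal N$ be the set of the corresponding integers $\lfloor\alpha^{-1}\log_2T\rfloor$. Given a compact $K\subset E_p$, take $\varphi_0,n_m,\eta_m$ from Lemma~\ref{lem:flat}, and let $T_m\sim2^{\alpha n_m}$ be the associated times. We verify the hypothesis of Lemma~\ref{lem:criteria}\,b). Below, $w\in K$, and $m$ runs through the large indices for which \eqref{eq:flat} holds.

If $s<1/2$, take $\Phi=\varphi_0$. The number $h=(8\eta_mT_m)^{-1/\alpha}$ lies in the range of \eqref{eq:flat}. So Lemma~\ref{lem:det} gives $r(T_m)\|e^{iT_m(w+\varphi_0)}\|_{M_s}\gtrsim\eta_m^{-s/\alpha}\to\infty$.

If $s\ge1/2$, choose an admissible sequence with $\eps_{2n_m}\ge\eta_m$ for all large $m$. Take
\[ \Phi=\varphi_0+W+\sum_{m'}V_{T_{m'}}, \]
with independent terms, the sum running over all large $m'$. This is a probe by \eqref{eq:Vlip}. Condition on the $V_{T_{m'}}$ with $m'\ne m$, and put $\varphi=w+\varphi_0+\sum_{m'\ne m}V_{T_{m'}}$. Let $n$ be the least integer with $3T_ma_n\le c_0$. Then
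\[ T_ma_n\sim1,\qquad2^{-n}\sim(T_m\eps_n)^{-1/\alpha},\qquad n=n_m+O(\log n_m). \]
By \eqref{eq:flat} and \eqref{eq:Vlip}, $\omega_1(\varphi,2^{-n})\le\eta_m2^{-\alpha n}+C2^{-n}\le2a_n$, so \eqref{eq:hyp} holds. By Proposition~\ref{prop:align}, \eqref{eq:trivial} and the monotonicity of $r$,
\[ \sup_{t\ge3}r(t)\|e^{it(w+\Phi)}\|_{M_s}\gtrsim R_s(T_m)\sqrt{2^{-n}\log T_m}\sim\eps_n^{-1/(2\alpha)} \]
with probability $1-o(1)$. Letting $m\to\infty$, we see that the supremum is almost surely infinite.
\end{proof}

\begin{proof}[Proof of c)]
If $s<1/2$ and $u\in E_p$, Lemma~\ref{lem:det} with $h\sim_ut^{-1/\alpha}$ gives $\|e^{itu}\|_{M_s}\gtrsim_u1/R_s(t)$. So $\Mix_s(r)\cap E_p$ is empty.

Let $s\ge1/2$. Choose large times with $T_{m+1}\ge2T_m$ and $r(T_m)/R_s(T_m)\to\infty$. Then choose an admissible sequence with $\eps(T_m)r(T_m)/R_s(T_m)\to\infty$. Consider the probe $\Phi=W+\sum_mV_{T_m}$, with independent terms, and fix $w\in E_p$.

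Condition as before and put $\varphi=w+\sum_{m'\ne m}V_{T_{m'}}$. Then $\omega_1(\varphi,h)\le Mh^\alpha$, where $M$ is deterministic and independent of $m$. Let $n$ be the least integer with $(M+1)T_m2^{-\alpha n}\le c_0$. Then $2^{-n}\sim_MT_m^{-1/\alpha}$ and $T_ma_n\sim_M\eps(T_m)\gtrsim1/\log T_m$, so \eqref{eq:hyp} holds for large $m$. With probability $1-o(1)$,
\[ \sup_{t\ge3}r(t)\|e^{it(w+\Phi)}\|_{M_s}\gtrsim_M\eps(T_m)\,r(T_m)/R_s(T_m). \]
Thus $w+\Phi\notin\Mix_s(r)$ almost surely, and Lemma~\ref{lem:criteria}\,a) applies to the complement.
\end{proof}

\section{Enhanced dissipation}\label{sec:dif}

We now prove Theorem~\ref{thm:dif}, using a dyadic version of the quantity introduced by Wei \cite{Wei}. If $\psi$ is a primitive of $u$, set
\[ \Omega_I(u)=|I|^{1/2}\inf_{P\text{ affine}}\|\psi-P\|_{L^2(I)},\qquad\Omega_n(u)=\min_{I\in\D_n}\Omega_I(u),\qquad\Omega=\Omega_{[0,1]}. \]
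Each $\Omega_I$ is a seminorm which vanishes on constants, and $\Omega_I(u)=|I|^2\,\Omega(u_I)$. The following criterion is proved in Appendix~\ref{app:wei}. Its first half is essentially due to Wei.

\begin{proposition}\label{prop:wei}
Let $u\in L^1(\T)$, $\nu>0$ and $n\ge1$.
\begin{enumerate}[a)]
\item If $\Omega_n(u)\ge\theta\nu$ with $\theta\in(0,1]$, then $\|S_\nu^u(t)\|_{L^2\to L^2}\le\exp(\pi/2-\theta^2\nu4^nt/16)$ for $t\ge0$.
\item If $\Omega_n(u)\le M\nu$, then $\|S_\nu^u(t)\|_{L^2\to L^2}\ge1/2$ for $t\le c_M/(\nu4^n)$, where $c_M>0$ depends only on $M$.
\end{enumerate}
\end{proposition}

We will see that the generic size of $\Omega_n$ is $\gamma_n$, where
\[ h_n=2^{-n}/n,\qquad\gamma_n=4^{-n}h_n^\alpha/n=2^{-(2+\alpha)n}n^{-1-\alpha}. \]
A direct computation shows that, for large $n$,
\begin{equation}\label{eq:convert}
\nu\sim\eta\gamma_n,\quad1/n\lesssim\eta\lesssim1\qquad\Longrightarrow\qquad n\sim|\log\nu|,\quad\nu4^n\sim\eta^{\frac2{2+\alpha}}\Rd(\nu).
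\end{equation}

\subsection{Lower bounds}

Throughout this subsection $n$ is large. Let $\mathcal V_n$ be the set of real functions $v=v_1+v_2$ on $[0,1]$ with $v_1\in W^{1,1}$, $\|v_1'\|_1\le n$ and $\|v_2\|_1\le1$. We write $\varphi^h$ for the convolution of $\varphi$ with $h^{-1}\mathbf 1_{[-h/2,h/2]}$.

\begin{lemma}\label{lem:entropy}\leavevmode
\begin{enumerate}[a)]
\item $\mathcal V_n$ is a union of at most $2^{n/8}$ sets of $\Omega$-diameter $O(1/n)$.
\item If $\varphi\in L^1$, $a>0$ and $\omega_1(\varphi,h_n)\le a$, then $\varphi_I\in4a\mathcal V_n$ for at least half of the $I\in\D_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo affine functions, the primitive of $v_1$ has $W^{2,1}$ norm $O(n)$, and that of $v_2$ has $W^{1,1}$ norm $O(1)$. Applying Proposition~\ref{prop:BS} to both, with $l=\lfloor n/16\rfloor$, gives a).

For b), let $h=h_n$, $v_1=(\varphi^h)_I$ and $v_2=(\varphi-\varphi^h)_I$. We have $\|(\varphi^h)'\|_1\le a/h$ and $\|\varphi-\varphi^h\|_1\le a$. So the averages over $I$ of $\|v_1'\|_1$ and $\|v_2\|_1$ are at most $na$ and $a$. Apply Markov's inequality to each.
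\end{proof}

Let $\mathcal G$ be a nonempty family of at most $2^{n/4}$ Lipschitz functions on $\R$ supported in $[-1,2]$. For each $J\in\D_{\lfloor n/2\rfloor}$, choose uniformly an interval $I(J)\in\D_n$ inside $J$, other than the first and the last, and choose uniformly $g_J\in\mathcal G$. All choices are independent. Define
\[ U_n[\mathcal G](y)=\sum_Jg_J\big(2^n(y-y_{I(J)})\big). \]
The term indexed by $J$ is supported in $J$.

\begin{lemma}\label{lem:guess}
Let $\varphi\in L^1$ and $b>0$. Suppose that for at least half of the $I\in\D_n$ there is $g\in\mathcal G$ with $\Omega(\varphi_I+g)\le b$. Then
\[ \PP\big(\Omega_n(\varphi+U_n[\mathcal G])>4^{-n}b\big)\le\exp(-2^{n/4-3}). \]
\end{lemma}

\begin{proof}
At least $2^{n-2}$ of these intervals are neither first nor last in their $J$. So the independent events $\{\Omega(\varphi_{I(J)}+g_J)\le b\}$ have probabilities adding up to at least $2^{n-2}\,2^{\lfloor n/2\rfloor-n}\,2^{-n/4}\ge2^{n/4-3}$. If one of them occurs, then $\Omega_n(\varphi+U_n[\mathcal G])\le4^{-n}b$.
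\end{proof}

For $p<\infty$ these perturbations have very small norm, because their support is small.

\begin{proposition}\label{prop:finitep}
Let $p<\infty$. There is a probe $U$ in $E_p$ such that, for every $\varphi\in E_p$, almost surely,
\[ \Omega_n(\varphi+U)\lesssim\kappa_n\gamma_n\quad\text{for all large }n,\qquad\text{where }\kappa_n=h_n^{-\alpha}\omega_1(\varphi,h_n)+1/n. \]
\end{proposition}

\begin{proof}
Pick one $v$ from each set in Lemma~\ref{lem:entropy}\,a). After subtracting a constant, $\|v\|_1\le n+1$. Extend $v$ by zero, and let $\tilde v$ be its mollification at scale $n^{-4}$. A translation by $z$ changes the primitive of $v$ by at most $|z|^{1/2}\|v\|_1$ in $L^2$. So $\Omega(v-\tilde v)\lesssim1/n$. Also $\tilde v$ is supported in $[-1,2]$, and $\|\tilde v\|_{C^1}\lesssim n^9$.

Let $\mathcal G_n$ consist of the functions $-\theta h_n^\alpha\tilde v$, with $\theta\in2^{\Z}\cap[1/n,n]$. There are at most $2^{n/4}$ of them. Take independent $U_n=U_n[\mathcal G_n]$ and set $U=\sum_{n\ge n_0}U_n$, with $n_0$ large. The support of $U_n$ has measure $O(2^{-n/2})$, so
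\[ \|U_n\|_p+2^{-n}\|U_n'\|_p\lesssim n^{10}\,2^{-n/(2p)}\,2^{-\alpha n}. \]
Hence $\|U_n\|_{E_p}\lesssim n^{10}2^{-n/(2p)}$. Since each $U_n$ takes finitely many values, $U$ is a probe. The same bound with $p=1$ gives $\sum_n\omega_1(U_n,h)\lesssim h^{\min(1,\alpha+1/4)}$.

Fix a large $n$, condition on the other terms of $U$, and put $\tilde\varphi=\varphi+U-U_n$. By the last estimate, $\omega_1(\tilde\varphi,h_n)\le\kappa_nh_n^\alpha$. The power of two $\theta\in[4\kappa_n,8\kappa_n)$ lies in $[1/n,n]$, because $\kappa_n$ is bounded. By Lemma~\ref{lem:entropy}\,b), at least half of the $\tilde\varphi_I$ belong to $\theta h_n^\alpha\mathcal V_n$. So Lemma~\ref{lem:guess} applies to $\tilde\varphi$ with $b\sim\kappa_nh_n^\alpha/n$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

The next statement also covers $p=\infty$, where a small support is of no help.

\begin{proposition}\label{prop:allp}
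Let $p\in[1,\infty]$. Let $k_m$ be large integers with $k_{m+1}\ge10k_m$, and let $\eta_m\to0$ with $\eta_m\ge1/(2k_m)$. There is a probe $U$ in $E_p$ with the following property. For every $\varphi\in E_p$, almost surely, $\Omega_{k_m}(\varphi+U)\lesssim\eta_m\gamma_{k_m}$ for all but finitely many of the $m$ such that
\begin{equation}\label{eq:window}
\omega_p(\varphi,z)\le\eta_mz^\alpha\qquad\forall\,z\in[h_{k_m},2^{-k_m}].
\end{equation}
\end{proposition}

\begin{proof}
For $p<\infty$ this follows from Proposition~\ref{prop:finitep}. Let $p=\infty$, and write $n=k_m$ and $h=h_n$.

Let $\mathcal V_n'\subset\mathcal V_n$ consist of the $v$ with $|v(z)-v(z')|\le\min\{n|z-z'|,(n|z-z'|)^\alpha\}$. Pick one $v\in\mathcal V_n'$ from each set in Lemma~\ref{lem:entropy}\,a) that meets $\mathcal V_n'$. The function $\tilde v(z)=v(\Lambda(z-1))-v(0)$ is supported in $[0,2]$ and equals $v-v(0)$ on $[0,1]$. It has the same bound on its increments, and $|\tilde v|\le n^\alpha$. Let $\mathcal G_n$ consist of the functions $-2\eta_mh^\alpha\tilde v$. Then $U_n=U_n[\mathcal G_n]$ satisfies $\|U_n\|_\infty\lesssim\eta_m2^{-\alpha n}$ and
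\[ \omega_\infty(U_n,z)\lesssim\eta_mz^\alpha\min\big\{(z/h)^{1-\alpha},\,1,\,(2^nz)^{-\alpha}\big\}. \]
Since $k_{m+1}\ge10k_m$, the sum over $m$ of these minima is bounded uniformly in $z$. So the series $U=\sum_mU_{k_m}$, with independent terms, converges in $C^\alpha$ uniformly over all outcomes, and $U$ is a probe. For the same reason, $\omega_\infty(U-U_n,z)\lesssim2^{-cn}z^\alpha$ for $z\in[h,2^{-n}]$ and some $c>0$.

Suppose that $m$ is large and \eqref{eq:window} holds. Condition on $U-U_n$ and put $\tilde\varphi=\varphi+U-U_n$. Then $\omega_\infty(\tilde\varphi,z)\le2\eta_mz^\alpha$ on $[h,2^{-n}]$. The function $\tilde\varphi^h$ obeys the same bound and has Lipschitz constant at most $2\eta_mh^{\alpha-1}$. Therefore $(\tilde\varphi^h)_I\in2\eta_mh^\alpha\mathcal V_n'$ for every $I\in\D_n$. If $\psi$ is a primitive of $\tilde\varphi$, then
\[ |\psi^h(y)-\psi(y)|\le\frac1h\int_0^{h/2}|\psi(y+z)+\psi(y-z)-2\psi(y)|\dd z\le h\,\omega_\infty(\tilde\varphi,h). \]
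After rescaling, this gives $\Omega((\tilde\varphi-\tilde\varphi^h)_I)\le2\eta_mh^\alpha/n$. So Lemma~\ref{lem:guess} applies to $\tilde\varphi$ with $b\sim\eta_mh^\alpha/n$, and we conclude by the Borel--Cantelli lemma.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{prop:difupper}
For every $\varphi\in L^1$, almost surely $u=\varphi+W$ satisfies $\Omega_n(u)\gtrsim\eps_n\gamma_n$ for all large $n$. Consequently, for some $c=c(u)>0$,
\begin{equation}\label{eq:difupper}
\|S^u_\nu(t)\|_{L^2\to L^2}\le\exp\Big(\frac\pi2-c\,\eps(1/\nu)^{\frac2{2+\alpha}}\Rd(\nu)\,t\Big)\qquad\forall\,t\ge0,\ \nu\in(0,1/2].
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the power of two in $[4n,8n)$, and define $j$ by $2^{j-1}=2^nN$. Condition on all coefficients of $W$ except the $X_Q$ with $Q\in\D_{j-1}$. On $Q$ we have $u=v_0+a_jX_Q\Lambda_Q$ with $v_0$ fixed, and $\Omega_Q(\Lambda_Q)=c_*|Q|^2$ for an absolute constant $c_*>0$.

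Call $Q$ bad if $\Omega_Q(u)\le c_*a_j|Q|^2/16$. By the triangle inequality, two values of $X_Q$ which make $Q$ bad differ by at most $1/8$. So the $Q$ are bad independently, each with probability at most $1/16$. An interval $I\in\D_n$ contains $N$ of them. At least half of these are bad with probability at most $2^N16^{-N/2}\le2^{-4n}$. Otherwise,
\[ \Omega_I(u)^2\ge N\sum_{Q\subset I}\Omega_Q(u)^2\gtrsim\big(Na_j|Q|^2\big)^2\sim(\eps_n\gamma_n)^2. \]
A union bound over $I$ and the Borel--Cantelli lemma give the first claim.

For small $\nu$, take the largest $n$ with $\eps_n\gamma_n\ge\nu$, and apply Proposition~\ref{prop:wei}\,a) and \eqref{eq:convert}. For $\nu$ bounded away from zero, apply Proposition~\ref{prop:wei}\,a) with one fixed $n$ such that $\Omega_n(u)>0$.
\end{proof}

Combining this with Proposition~\ref{prop:norm}, we obtain mixing uniformly in $\nu$.

\begin{proposition}\label{prop:uniform}
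Take $\eps_j=1/j$. For every $\varphi\in E_1$, almost surely $u=\varphi+W$ satisfies
\[ \|S^u_\nu(t)\|_{H^{1/2}\to H^{-1/2}}\lesssim_ut^{-1/(2\alpha)}(\log t)^{2+2/\alpha}\qquad\forall\,t\ge3,\ \nu\in[0,1/2]. \]
\end{proposition}

\begin{proof}
It suffices to treat $t\in[T,2T]$, where $T$ is a large power of two. Put $\nu_T=(T^{-1}\log^4T)^{1+2/\alpha}$. The rate in \eqref{eq:difupper} is now comparable to $\nu^{\alpha/(\alpha+2)}|\log\nu|^{-2}$. So for $\nu\ge\nu_T$ the norm is $O(e^{-c\log^2T})$, which is enough.

Let $\nu\le\nu_T$. Then $\sigma=\sqrt{2\nu t}$ is at most $\sigma_T=2T^{-1/\alpha}(\log T)^{2+4/\alpha}$. Let $B$ be a Brownian motion independent of $W$, with expectation $\mathbf E$, and put $B^*=\max_{[0,1]}|B|$. The Feynman--Kac formula reads
\[ S_\nu^u(t)f=\mathbf E\big[e^{-itu_\sigma}f(\cdot+\sigma B_1)\big],\qquad u_\sigma=\int_0^1u(\cdot+\sigma B_\tau)\dd\tau. \]
It extends from continuous $u$ to $u\in L^1$, since both sides are continuous in $u$. So the norm in question is at most $Z(t,\sigma)=\mathbf E\|e^{itu_\sigma}\|_{M_{1/2}}$.

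Let $n$ be the largest integer with $2^{-n}\ge\sigma_T\log T$. Then $Ta_n\ge1$, and
\[ \rho:=\sqrt{n2^{-n}}\sim T^{-1/(2\alpha)}(\log T)^{2+2/\alpha}. \]
For each path with $B^*\le\log T$ we have $u_\sigma=\varphi*\mu+W*\mu$, with $\mu$ as in Lemma~\ref{lem:subg}. The other paths have probability $O(e^{-(\log T)^2/2})$. The multiplier norm never exceeds $1$, so Proposition~\ref{prop:norm} and Fubini's theorem give $\E(Z(t,\sigma)-C_A\rho)_+\lesssim_A2^{-An}$ for every $A\ge1$. Hence
\[ \PP\big(Z(t,\sigma)>(C_A+1)\rho\big)\lesssim_A2^{-(A-1)n}. \]
By \eqref{eq:mult}, on the rectangle $[T,2T]\times[0,\sigma_T]$ we have
\[ |Z(t,\sigma)-Z(t',\sigma')|\lesssim\|u\|_{E_1}^{1/4}\big(|t-t'|+T|\sigma-\sigma'|^\alpha\big)^{1/4}. \]
So a deterministic grid of $T^{O(1)}$ points determines $Z$ up to an error $O_u(\rho)$. Take $A$ large, and apply a union bound over the grid and the Borel--Cantelli lemma in $T$.
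\end{proof}

\subsection{Prevalence statements and proof of Theorems~\ref{thm:dif} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:dif}]
For a), choose an admissible sequence with $\eps(1/\nu)^{2/(2+\alpha)}\ge r(\nu)/\Rd(\nu)$ for small $\nu$. Then apply \eqref{eq:difupper} and Lemma~\ref{lem:criteria}\,a).

For b), there are arbitrarily small $\nu$ with $r(\nu)\gtrsim\Rd(\nu)$. Let $\mathcal N$ be the set of the corresponding integers $\lfloor(2+\alpha)^{-1}\log_2(1/\nu)\rfloor$. Given a compact $K\subset E_p$, take $\varphi_0,n_m,\eta_m$ from Lemma~\ref{lem:flat}, and let $\nu_m$ be the associated diffusivities. Let $k_m$ be the least integer with $\eta_m\gamma_{k_m}\le\nu_m$. Then $\nu_m\sim\eta_m\gamma_{k_m}$ and $k_m=n_m+O(\log n_m)$.

After discarding finitely many $m$, Proposition~\ref{prop:allp} provides a probe $U$, and \eqref{eq:flat} implies \eqref{eq:window} for $\varphi=w+\varphi_0$. So for each $w\in K$, almost surely, $u=w+\varphi_0+U$ satisfies $\Omega_{k_m}(u)\lesssim\nu_m$ for infinitely many $m$. If $u$ belonged to $\Dif(r)$, then Proposition~\ref{prop:wei}\,b) and \eqref{eq:convert} would give, for these $m$,
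\[ r(\nu_m)\lesssim_u\nu_m4^{k_m}\sim\eta_m^{2/(2+\alpha)}\Rd(\nu_m)=o(\Rd(\nu_m)). \]
This contradicts the choice of $\nu_m$. Hence Lemma~\ref{lem:criteria}\,b) applies with $\Phi=\varphi_0+U$.

For c), Proposition~\ref{prop:finitep} shows that the Borel set $\{u:\sup_n\Omega_n(u)/\gamma_n<\infty\}$ is prevalent. For $u$ in this set and small $\nu$, take the least $n$ with $\gamma_n\le\nu$, and apply Proposition~\ref{prop:wei}\,b) and \eqref{eq:convert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use \eqref{eq:modes}, together with $\|f\|_{H^{-s}}\lesssim\|f\|_{L^2_xH_y^{-s}}$ and $\|f\|_{L^2_xH^s_y}\lesssim\|f\|_{H^s}$.

Since $r(kt)\ge r(t)$ for $k\ge1$, every $u\in\Mix_s(r)$ satisfies the estimate in Point~i. The converse follows by considering the mode $k=1$. So Point~i.\ follows from Theorem~\ref{thm:mix}.

For Point~ii., let $r=o(\Rd)$ and set $\tilde r(\nu)=\sup_{\nu'\le1/2}r(\nu')\min(1,\nu/\nu')$. This is a rate, $\tilde r\ge r$, and $\tilde r(\nu)/\nu$ is nonincreasing. Near zero, $\Rd(\nu)/\nu$ is decreasing and unbounded, so $\tilde r=o(\Rd)$ as well. Almost every $u$ is therefore in $\Dif(\tilde r)$. The estimate follows from $k\,\tilde r(\nu/k)\ge r(\nu)$.

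Conversely, the estimate in Point~ii.\ implies $\|S^u_\nu(t)\|_{L^2\to L^2}\le Ce^{(\nu-cr(\nu))t}$. Suppose that $u$ also lies in the prevalent set $\Dif(\nu\mapsto\nu)$. Distinguishing the cases $cr(\nu)\ge2\nu$ and $cr(\nu)<2\nu$, we find $u\in\Dif(r)$. The remaining assertions now follow from Theorem~\ref{thm:dif}\,b) and~c).

For Point~iii., Proposition~\ref{prop:uniform} and Lemma~\ref{lem:criteria}\,a) give the bound on $S^u_\nu(t)$ for $s=1/2$, and hence for $s>1/2$. For $s<1/2$, interpolate with $\|S^u_\nu(t)\|_{L^2\to L^2}\le1$. The resulting bound is eventually decreasing in $t$, so it passes to all the modes \eqref{eq:modes}.
\end{proof}

\section{Further comments and future directions}\label{sec:further}

Theorems~\ref{thm:mix} and~\ref{thm:dif} decide, for every rate, whether it is generic. The following points are not settled here.
\begin{enumerate}[1.]
\item The power of $t$ in Theorem~\ref{thm:main}\,iii.\ is optimal by Point~i., but we do not claim that the power of the logarithm is. Is every rate $o(R_s)$ generically attained uniformly in $\nu$?
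\item When $0<L<\infty$, we have shown that the rate is not prevalent. We have not determined in general whether it is shy.
\item The flows which mix on $H^1$ with rate $t^{1/\alpha}$ form a shy set. Our arguments do not describe this set.
\end{enumerate}

\appendix

\section{Besov spaces, entropy and Gaussian comparison}\label{app:tools}

We use the following standard facts on Besov spaces, in their periodic form; see \cite[Chapter~2]{BCD}. For $\alpha\in(0,1)$ and $p\in[1,\infty]$,
\begin{equation}\label{eq:LP}
\|u\|_{E_p}\sim\sup_j2^{\alpha j}\|\Delta_ju\|_p,\qquad\omega_p(u,h)\lesssim\sum_j\min(1,2^jh)\|\Delta_ju\|_p.
\end{equation}
The blocks are uniformly bounded on $L^p$, and $\Delta_j\Delta_{j'}=0$ for $|j-j'|>1$. Bernstein's inequality gives $\|\Delta_jg\|_q\lesssim2^{j(1/2-1/q)}\|\Delta_jg\|_2$ for $q\ge2$. For $s\in(0,1)$,
\[ \|g\|_{B^s_{q',2}}\sim\|g\|_{q'}+\Big(\int_0^1\frac{\|\delta_zg\|_{q'}^2}{z^{1+2s}}\dd z\Big)^{1/2},\qquad\Big|\int Fg\Big|\lesssim\|F\|_{B^{-s}_{q,2}}\|g\|_{B^s_{q',2}}, \]
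where $\|F\|_{B^{-s}_{q,2}}^2=\sum_j2^{-2js}\|\Delta_jF\|_q^2$.

\begin{proposition}[Birman--Solomyak \cite{BS}; see also {\cite[Section~3.3]{ET}}]\label{prop:BS}
For $k\in\{1,2\}$ and every integer $l\ge1$, the unit ball of $W^{k,1}(0,1)$ can be covered by $2^l$ balls of $L^2(0,1)$ of radius $Cl^{-k}$.
\end{proposition}

\begin{proposition}[Talagrand; see {\cite[Theorems~8.5.5 and~8.6.1]{Ver}}]\label{prop:tal}
Let $Y$ be a random vector in a finite-dimensional Euclidean space, with $\|\langle Y,g\rangle\|_{\psi_2}\le\sigma|g|$ for all $g$. Let $G$ be a standard Gaussian vector, and let $\mathsf N$ be a seminorm with $\mathsf N(g)\le b|g|$. Then, for an absolute constant $C$ and all $\lambda\ge0$,
\[ \PP\big(\mathsf N(Y)>C\sigma(\E\,\mathsf N(G)+b\lambda)\big)\le2e^{-\lambda^2}. \]
\end{proposition}

This is the generic chaining tail bound combined with the majorizing measure theorem, for the process $\langle Y,g\rangle$ indexed by the polar of $\{\mathsf N\le1\}$.

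\section{A two-sided form of Wei's criterion}\label{app:wei}

Let $u\in L^1(\T)$ be real and $\nu>0$. Since $\|f\|_\infty^2\lesssim\|f\|_2\|f\|_{H^1}$, the form $\nu\int f'\bar g'+i\int uf\bar g$ on $H^1(\T)$ is closed and sectorial. Its real part is nonnegative, so it defines an m-accretive operator $H$. We set $S^u_\nu(t)=e^{-tH}$, and $S_0^u(t)=e^{-itu}$. Solutions satisfy
\begin{equation}\label{eq:energy}
\|f_t\|_2^2+2\nu\int_0^t\|f_\tau'\|_2^2\dd\tau=\|f_0\|_2^2.
\end{equation}

In particular $\int_0^t\|f_\tau\|_\infty^2\dd\tau\lesssim(t+1/\nu)\|f_0\|_2^2$. The energy estimate for a difference of solutions then gives
\[ \|S_\nu^u(t)-S_\nu^{\tilde u}(t)\|_{L^2\to L^2}^2\lesssim(t+1/\nu)\|u-\tilde u\|_1. \]
For $\nu=0$ the dependence on $u\in L^1$ is strongly continuous, by dominated convergence. So all the operator norms in this paper are lower semicontinuous in $u\in L^1$. The sets defined by our decay estimates are therefore countable unions of closed sets, in $L^1$ and in each $E_p$.

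We use Wei's form of the Gearhart--Pr\"uss theorem \cite[Theorem~1.3]{Wei}: if $H$ is m-accretive on a Hilbert space, and $\|(H-i\lambda)f\|\ge\Psi\|f\|$ for all $\lambda\in\R$ and $f\in D(H)$, then $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$ for $t\ge0$.

\begin{proof}[Proof of Proposition~\ref{prop:wei}]
Let $\delta=2^{-n}$, and write $\|\cdot\|_I$ for the norm of $L^2(I)$.

a) This is a variant of \cite[Lemma~4.3]{Wei}; see also \cite[Appendix~B]{GG}. Let $f\in D(H)$ be nonzero and $F=(H-i\lambda)f$. Then $\nu\|f'\|_2^2\le\|F\|_2\|f\|_2$.

Fix $I\in\D_n$. Let $\phi$ be the primitive of $u-\lambda$ with zero mean on $I$, and put $A=\|\phi\|_I\ge\theta\nu\delta^{-1/2}$. Let $g\in H_0^1(I)$ satisfy $g'=\phi$, so that $\|g\|_\infty\le\delta^{1/2}A$. Testing the equation with $g$ and integrating by parts, we get
\[ \int_IFg=\nu\int_If'\phi-i\int_I\phi gf'-i\int_I\phi^2f. \]
Hence
\[ \Big|\int_I\phi^2f\Big|\le\delta A\|F\|_I+(\nu A+\delta^{1/2}A^2)\|f'\|_I. \]
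On $I$, the function $f$ differs from its weighted mean $A^{-2}\int_I\phi^2f$ by at most $\delta^{1/2}\|f'\|_I$. Therefore
\[ \|f\|_I\le\frac{\delta^{3/2}}A\|F\|_I+\Big(\frac{\nu\delta^{1/2}}A+2\delta\Big)\|f'\|_I\le\frac{\delta^2}{\theta\nu}\|F\|_I+\frac{3\delta}\theta\|f'\|_I. \]
Take the $\ell^2$ sum over $I$. With $x=\delta^2\|F\|_2/(\nu\|f\|_2)$ we obtain $\theta\le x+3\sqrt x$, which forces $x\ge\theta^2/16$. Wei's theorem now applies with $\Psi=\theta^2\nu/(16\delta^2)$.

b) On some $I\in\D_n$ we can write $u=\lambda+\phi'$, with $\lambda\in\R$ and $\|\phi\|_I\le M\nu\delta^{-1/2}$. Let $g$ be a real smooth bump supported in $I$, with $\|g\|_2=1$, $\|g\|_\infty\lesssim\delta^{-1/2}$ and $\|g'\|_\infty\lesssim\delta^{-3/2}$. For $f_t=e^{i\lambda t}S_\nu^u(t)g$ we have
\[ \Big|\frac{\mathrm d}{\mathrm dt}\int f_tg\Big|=\Big|-\nu\int f_t'g'+i\int_I\phi\,(f_t'g+f_tg')\Big|\lesssim(1+M)\Big(\frac\nu\delta\|f_t'\|_2+\frac\nu{\delta^2}\Big). \]
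Integrating in time and using \eqref{eq:energy},
\[ \Big|\int f_tg-1\Big|\lesssim(1+M)\Big(\frac{\sqrt{\nu t}}\delta+\frac{\nu t}{\delta^2}\Big). \]
For $t\le c_M\delta^2/\nu$ the left side is thus at most $1/2$, and so $\|f_t\|_2\ge1/2$.
\end{proof}

\end{document}
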